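\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Dense coincidence and pure discrete spectrum]{Dense coincidence and pure discrete spectrum: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the criterion of Barge, \v{S}timac and Williams for pure discrete spectrum of Pisot family substitution tilings. The proof needs no structure theory of Pisot tiling spaces and works under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic problem of Aperiodic Order is to recognize those non-periodic arrangements of atoms that diffract like crystals. For arrangements modeled on substitution tilings, this amounts to deciding whether the translation action on the tiling space has pure discrete spectrum (\cite{LMS1}). Barge, \v{S}timac and Williams showed that, for a substitution of Pisot family type, a single test can suffice: the spectrum is pure discrete if some periodic tiling and one suitably irrational translate of it are densely eventually coincident (Theorem 3.1 of \cite{BSW}).

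The purpose of this article is to prove their theorem, stated below as Corollary \ref{BSW}, directly from the definitions. The only outside results we use are the strict ergodicity of the tiling space and the classical fact that precompact orbits in $L^2$ give discrete spectrum. The test tiling need not be periodic, and the Pisot family hypothesis serves only to ensure that the expansion satisfies a monic integer polynomial with no root on the unit circle.

Coincidence conditions go back to Dekking (\cite{Dek}) and, for tilings, to Solomyak (\cite{S1}); the use of a single test pair comes from \cite{BK}. The proof in \cite{BSW} has two parts. The first, a Baire category argument, shows that allowed patches with a common tile are densely eventually coincident where they overlap. The second passes from this to the spectrum. It rests on the work of Lee and Solomyak on Pisot family tilings (\cite{LS2}), the continuity of eigenfunctions (\cite{S2}), Auslander's description of the maximal equicontinuous factor (\cite{Aus}), and the results of Barge and Kellendonk on coincidence rank and strong regional proximality (\cite{BKe}). The closest later treatment that we know is Theorem 3.3 of \cite{B}. There, in dimension one, Barge simplifies the first part by using a dense group of translations, and keeps the second part. One could also finish by quoting the overlap coincidence criterion (\cite{S1}, \cite{LMS2}), but that criterion assumes the Meyer property and so again calls on \cite{LS2}.

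None of this machinery is used here. The observation that removes it, which we have not seen made before, is that the required finiteness of overlap types follows in a few lines from coincidence itself. The offset between two overlapping tiles has a digit expansion in nonnegative powers of the linear expansion because the tiles come from allowed patches, and one in negative powers because they lead to coincidence. Only finitely many vectors have both. The other ingredients are adaptations. Step 1 of our proof is a shortened form of the first part of the arguments in \cite{BSW} and \cite{B}. The estimate in Step 2 is the one used in numeration to show that the representations of zero are recognized by a finite automaton (\cite{F}, \cite{ATZ}). Steps 3 and 4 are a condensed version of the passage from overlap coincidence to almost periodicity in \cite{S1} and \cite{LMS2}. All four steps are proved in full.

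Section \ref{defs} fixes notation and states the facts we take as known. Section \ref{method} contains the proof, and Section \ref{apps} illustrates the weaker hypotheses.

\section{Definitions and background}\label{defs}

Our setting is that of \cite{BSW}. Fix {\em prototiles} $\rho_1,\ldots,\rho_l$: labeled nonempty compact subsets of $\R^n$, each the closure of its interior. A {\em tile} is a translate $\tau=\rho_i+x$; it has {\em type} $i$, {\em position} $pos(\tau):=x$, and interior $\mathring{\tau}$. A {\em patch} is a set of tiles whose interiors are pairwise disjoint, and a {\em tiling} is a patch that covers $\R^n$. We write $B_0[P]$ for the set of tiles of a patch $P$ that contain the origin, and $|X|$ for the Lebesgue measure of $X\subset\R^n$. Comparing volumes, we find $b\in\N$ so that at most $b$ tiles of any tiling meet the cube $[0,1]^n$.

Let $\Lambda:\R^n\to\R^n$ be linear, with all eigenvalues of modulus greater than one. A {\em substitution} with expansion $\Lambda$ assigns to each $\rho_i$ a finite patch $\Phi(\rho_i)$ whose union is the set $\Lambda\rho_i$. It acts on tiles by $\Phi(\rho_i+x):=\Phi(\rho_i)+\Lambda x$ and on patches tile by tile. Let $D$ be the finite set of positions of tiles in $\Phi(\rho_1),\ldots,\Phi(\rho_l)$. By induction, each $\tau'\in\Phi^k(\tau)$ satisfies
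\begin{equation}\label{digits}
pos(\tau')=\Lambda^k pos(\tau)+\sum_{j=0}^{k-1}\Lambda^jd_j\quad\text{for some }d_j\in D.
\end{equation}

A patch is {\em allowed} if it has a translate inside some $\Phi^k(\rho_i)$. The {\em tiling space} $\Omega=\Omega_{\Phi}$ consists of the tilings all of whose finite subpatches are allowed. It has the usual metric, for which tilings are close when they agree on a large ball about the origin up to a small translation. As in \cite{BSW}, every substitution is assumed to be {\em primitive} (for all large $k$, each $\Phi^k(\rho_i)$ has tiles of every type), {\em aperiodic} (no tiling in $\Omega$ has a nonzero period), and of {\em finite local complexity} (up to translation, tilings in $\Omega$ have only finitely many patches of diameter below any given bound). The following is then standard (\cite{AP}, \cite{S1}, \cite{LMS2}):
\begin{itemize}
\item $\Omega$ is compact and $\Phi:\Omega\to\Omega$ is continuous;
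\item the translation action of $\R^n$ on $\Omega$ is minimal and has a unique invariant Borel probability measure $\mu$.
\end{itemize}

We record two consequences. First, $\Phi$ preserves $\mu$, since the identity $\Phi(T-x)=\Phi(T)-\Lambda x$ makes $\Phi_*\mu$ translation invariant. Second, the set of {\em return vectors}
$$\mathcal{R}:=\{w\in\R^n: T\text{ and }T-w\text{ share a tile for every }T\in\Omega\}$$
is relatively dense. Indeed, fix $\alpha\in T_0\in\Omega$. By minimality, the $w$ with $\alpha+w\in T_0$ are relatively dense, and each such patch $\{\alpha,\alpha+w\}$ has a translate in every $T\in\Omega$.

The substitution is of {\em Pisot family type} if $\Lambda$ is diagonalizable over $\mathbb{C}$, its eigenvalues are algebraic integers that are conjugate to one another and have equal multiplicities, and each of their conjugates of modulus at least one is again an eigenvalue. (That the eigenvalues are algebraic integers is in fact automatic; see \cite{LS1}.)

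Translation defines a strongly continuous group of unitary operators on $L^2(\Omega,\mu)$ by $U_xf(T):=f(T-x)$. The action has {\em pure discrete spectrum} if the common eigenvectors of the $U_x$ span a dense subspace. We use the classical test (see, for example, \cite{EFHN}):

\begin{theorem}\label{compact}
If $\{U_xf:x\in\R^n\}$ is totally bounded for each $f$ in a dense subset of $L^2(\Omega,\mu)$, then the action has pure discrete spectrum.
\end{theorem}

This is the Peter--Weyl theorem for the closure of $\{U_x\}$ in the strong operator topology, which the hypothesis makes a compact abelian group.

\section{Sufficient conditions for pure discrete spectrum}\label{method}

For tilings $S$ and $S'$, which need not belong to $\Omega$, the set of points at which they are {\em eventually coincident} is
$$C(S,S'):=\{x\in\R^n: B_0[\Phi^k(S-x)]=B_0[\Phi^k(S'-x)]\text{ for some }k\in\N\}.$$
If the equality holds for $x$ and $k$, the common patch covers a neighborhood of the origin, so the equality persists for nearby $x$ and for larger $k$. Thus $C(S,S')$ is open and
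\begin{equation}\label{rules}
\begin{gathered}
C(S,S')\cap C(S',S'')\subset C(S,S''),\\
C(S-g,S'-g)=C(S,S')-g,\qquad C(\Phi(S),\Phi(S'))=\Lambda C(S,S').
\end{gathered}
\end{equation}
The tilings are {\em densely eventually coincident}, $S\approx S'$, if $C(S,S')$ is dense. By \eqref{rules}, $\approx$ is an equivalence relation preserved by translations and by $\Phi$.

An {\em overlap} is a pair of tiles $o=(\sigma,\tau)$ with $I(o):=\mathring{\sigma}\cap\mathring{\tau}\ne\emptyset$. Put
$$C(o):=\{x\in I(o):B_0[\Phi^k(\sigma-x)]=B_0[\Phi^k(\tau-x)]\text{ for some }k\in\N\}.$$
An interior point of one tile of a tiling lies in no other tile, so
\begin{equation}\label{local}
C(o)=I(o)\cap C(S,S')\quad\text{whenever }\sigma\in S\text{ and }\tau\in S'.
\end{equation}
Call $o$ {\em linked} if $\sigma\in T$ and $\tau\in T'$ for some $T,T'\in\Omega$ that share a tile.

\begin{theorem}\label{main}
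Let $\Phi$ be a substitution whose expansion satisfies $p(\Lambda)=0$ for some monic $p\in\Z[t]$ with no root of modulus one. If there is a tiling $P$, not necessarily in $\Omega$, for which
$$G:=\{g\in\R^n:P\approx P-g\}$$
is dense in $\R^n$, then the $\R^n$-action on $\Omega$ has pure discrete spectrum.
\end{theorem}

\begin{proof}
{\em Step 1: $C(o)\ne\emptyset$ for every linked overlap $o=(\sigma,\tau)$.}

There is a tile $\alpha$ so that $\{\alpha,\sigma\}$ and $\{\alpha,\tau\}$ are allowed patches. By primitivity, both have translates in $\Phi^k(P)$ for some $k$. So there are translates $S$ and $S'$ of $\Phi^k(P)$ with $\alpha,\sigma\in S$ and $\alpha,\tau\in S'$. We slide the common tile onto the overlap: choose $g$ in the dense set $\Lambda^kG$ so that the open set $V:=I(o)\cap(\mathring{\alpha}-g)$ is nonempty. Both $S-g$ and $S'-g$ contain $\alpha-g$, so $V\subset C(S-g,S'-g)$. The sets $C(S,S-g)$ and $C(S'-g,S')$ are open and dense, so they have a common point in $V$. By \eqref{rules} and \eqref{local}, this point lies in $C(o)$.

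\medskip
{\em Step 2: Up to translation, there are only finitely many linked overlaps.}

Let $(\sigma,\tau)$ be linked, with $\alpha$ as above. It is enough to confine $u:=pos(\tau)-pos(\sigma)$ to a fixed finite set. Let $E:=(D-D)+(D-D)$. By \eqref{digits}, $pos(\tau)-pos(\alpha)$ and $pos(\alpha)-pos(\sigma)$ are finite sums $\sum_{j\ge0}\Lambda^j\delta_j$ with $\delta_j\in D-D$. By Step 1, $\Phi^k(\sigma)$ and $\Phi^k(\tau)$ share a tile for some $k$, and \eqref{digits} gives two expressions for its position. Hence
\begin{equation}\label{two}
u=\sum_{j=0}^{r-1}\Lambda^je_j\qquad\text{and}\qquad\Lambda^ku=\sum_{j=0}^{k-1}\Lambda^je'_j
\end{equation}
for some $r,k\in\N$ and $e_j,e'_j\in E$.

Let $\Gamma$ be the subgroup of $\R^n$ generated by the sets $\Lambda^jE$, $0\le j<\deg p$. Since $p$ is monic, $\Lambda\Gamma\subset\Gamma$, and so $u\in\Gamma$. The group $\Gamma$ is finitely generated and torsion free; identify it, as an abstract group, with $\Z^m\subset\R^m$. Then $\Lambda$ acts on it by an integer matrix $A$ with $p(A)=0$. No eigenvalue of $A$ has modulus one, so $\R^m=W_-\oplus W_+$, where the $W_\pm$ are $A$-invariant and the restrictions $A_-$ and $A_+$ have their eigenvalues inside and outside the unit circle, respectively. Project the first equation of \eqref{two} to $W_-$ and the second to $W_+$. If $c$ bounds the norms of the projections of the elements of $E$, we get
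$$\|u_-\|\le c\sum_{j\ge0}\|A_-^{j}\|,\qquad\|u_+\|\le c\sum_{j\ge1}\|A_+^{-j}\|.$$
Both series converge, so $u$ lies in a fixed bounded subset of $\Z^m$.

\medskip
{\em Step 3: $N(o):=cl(I(o))\setminus C(o)$ has measure zero for every linked $o$.}

By Step 2, the ratio $|N(o)|/|I(o)|$ attains a maximum $\theta$ at some linked $o=(\sigma,\tau)$. By Step 1, we may choose $k$ so that the open set $\Lambda^kC(o)$ contains a ball whose radius exceeds the diameter of every tile. Let $o_1,\ldots,o_s$ be the overlaps in $\Phi^k(\sigma)\times\Phi^k(\tau)$. They are linked, and $C(o_j)\subset\Lambda^kC(o)$ by \eqref{rules} and \eqref{local}. The sets $I(o_j)$ are disjoint subsets of $\Lambda^kI(o)$ that miss only points on tile boundaries. These boundaries are nowhere dense, so the closures of the $I(o_j)$ cover $\Lambda^kcl(I(o))$. One closure, say $cl(I(o_1))$, contains the center of our ball and therefore lies in $\Lambda^kC(o)$. Thus $\Lambda^kN(o)\subset\bigcup_{j\ge2}N(o_j)$, and
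$$\theta\,|\Lambda^kI(o)|=|\Lambda^kN(o)|\le\theta\sum_{j\ge2}|I(o_j)|\le\theta\big(|\Lambda^kI(o)|-|I(o_1)|\big).$$
Since $|I(o_1)|>0$, we have $\theta=0$.

\medskip
{\em Step 4: Every continuous $f:\Omega\to\mathbb{C}$ has a totally bounded orbit in $L^2$.}

For a linked overlap $o=(\sigma,\tau)$, let
$$h_k(o,x):=\sup\big|f(\Phi^k(T-x))-f(\Phi^k(T'-x))\big|^2,$$
the supremum being over all $T,T'\in\Omega$ with $\sigma\in T$ and $\tau\in T'$. This is lower semicontinuous in $x$ and at most $4\|f\|_\infty^2$. If $x\in C(o)$, then for some $j$ the patches $\Phi^j(\sigma-x)$ and $\Phi^j(\tau-x)$ have a common subpatch covering a neighborhood $Y$ of the origin. For $k\ge j$, the two tilings being compared then agree on $\Lambda^{k-j}Y$, so $h_k(o,x)\to0$ by uniform continuity of $f$. By Step 3 and dominated convergence, $\int_{cl(I(o))}h_k(o,x)\,dx\to0$. This integral is unchanged when $o$ is translated, so by Step 2
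$$\epsilon_k:=\max_{o\text{ linked}}\int_{cl(I(o))}h_k(o,x)\,dx\longrightarrow0\quad\text{as }k\to\infty.$$

Let $w\in\mathcal{R}$. For each $T\in\Omega$, the overlaps $o\in T\times(T-w)$ are linked, and at most $b^2$ of the sets $cl(I(o))$ suffice to cover $[0,1]^n$. Each map $T\mapsto\Phi^k(T-x)$ preserves $\mu$, so Fubini's theorem gives
\begin{align*}
\|f-U_{\Lambda^kw}f\|_2^2&=\int_{\Omega}\int_{[0,1]^n}\big|f(\Phi^k(T-x))-f(\Phi^k(T-w-x))\big|^2\,dx\,d\mu(T)\\
&\le b^2\epsilon_k.
\end{align*}
As $\mathcal{R}$ is relatively dense, $\R^n=K_k+\Lambda^k\mathcal{R}$ for some compact set $K_k$. The whole orbit of $f$ therefore lies within $b\sqrt{\epsilon_k}$ of the compact set $\{U_yf:y\in K_k\}$. This holds for every $k$, so the orbit is totally bounded.

Continuous functions are dense in $L^2(\Omega,\mu)$, and Theorem \ref{compact} completes the proof.
\end{proof}

Now let $\{v_1,\ldots,v_n\}$ be a basis of $\R^n$ and let $L$ be the lattice it spans. A vector $v$ is {\em completely rationally independent} of this basis if translation by $v$ is minimal on $\R^n/L$, that is, if $L+\Z v$ is dense in $\R^n$. The following is Theorem 3.1 of \cite{BSW}.

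\begin{cor}[Barge, \v{S}timac and Williams]\label{BSW}
Let $\Phi$ be of Pisot family type, let $Q$ be a finite patch for which $\bar{Q}:=\bigcup_{y\in L}(Q+y)$ is a tiling, and let $v$ be completely rationally independent of $\{v_1,\ldots,v_n\}$. If $\bar{Q}$ and $\bar{Q}-v$ are densely eventually coincident, then the $\R^n$-action on $\Omega_{\Phi}$ has pure discrete spectrum.
\end{cor}

\begin{proof}
Let $p\in\Z[t]$ be the common minimal polynomial of the eigenvalues of $\Lambda$. It is monic, and $p(\Lambda)=0$ because $\Lambda$ is diagonalizable. A root of $p$ of modulus one would be an eigenvalue of the expansion $\Lambda$, so there is none. Take $P=\bar{Q}$ in Theorem \ref{main}. The set $G$ is a group, since $\approx$ is a translation invariant equivalence relation. It contains $L$ and $v$, so it is dense.
\end{proof}

\begin{rem}
By Kronecker's theorem, translation by $v=\sum a_iv_i$ is minimal on $\R^n/L$ exactly when $1,a_1,\ldots,a_n$ are independent over $\Q$. The arXiv version of \cite{BSW} describes complete rational independence both by minimality, which is what its proof uses, and by a coordinate condition in which the number $1$ is not listed. The $1$ has to be included: otherwise the choice $n=1$, $v=v_1$ would give pure discrete spectrum for the Thue--Morse substitution.
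\end{rem}

\section{Applications}\label{apps}

The tests on a single balanced pair, Theorem 3.2 and Corollary 3.3 of \cite{BSW}, are deduced there directly from Corollary \ref{BSW}, so they now have elementary proofs as well. We end with a familiar family of substitutions to which Theorem \ref{main} applies although the expansion need not be of Pisot family type.

\begin{ex}({\bf Block substitutions with a coincidence})
Let the prototiles be labeled copies of $[0,1]^n$, let $\Lambda$ be diagonal with integer entries $q_1,\ldots,q_n\ge2$, and let $D\subset\Z^n$. Suppose that for some $r$ the patches $\Phi^r(\rho_1),\ldots,\Phi^r(\rho_l)$ have a tile in common. Call a tiling {\em integral} if all its positions lie in $\Z^n$. Two integral tilings are eventually coincident somewhere in each cube of the integer grid. The same is true of their images under each $\Phi^k$, so by \eqref{rules} they are densely eventually coincident.

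If $P$ is integral and $g\in\Lambda^{-k}\Z^n$, then $\Phi^k(P)$ and $\Phi^k(P-g)$ are integral, and hence $P\approx P-g$. Theorem \ref{main}, with $p(t)=\prod(t-q_i)$, gives pure discrete spectrum. This recovers the known sufficiency of Dekking's coincidence condition (\cite{Dek}; see \cite{LMS2} for higher dimensions). Unless all the $q_i$ are equal, the eigenvalues of $\Lambda$ are not conjugate and Corollary \ref{BSW} does not apply.
\end{ex}

\end{document}
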